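\documentclass[11pt]{article}
\usepackage[left=24mm,right=24mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\Hh}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\Sd}{\mathcal{S}_2^\dag}
\newcommand{\PS}{\mathscr{F}_\ell}
\newcommand{\hPS}{\hat{\mathscr{F}}_\ell}
\newcommand{\Cl}{\mathcal{C}_\ell}

\newtheorem{theorem}{Theorem}
\newtheorem{condition}{Condition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\title{A short proof of the quantitative central limit theorem\\
for sample power spectrum operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Caponera's quantitative functional central limit
theorem for the sample power spectrum operators of an isotropic Hilbert-valued
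Gaussian field on the sphere. The proof interpolates between the estimator and its
Gaussian counterpart, integrates by parts in one real variable at a time, and applies
the Cauchy--Schwarz inequality. It bounds the $d_2$-distance at multipole $\ell$ by
$(4\ell+2)^{-1/2}$, which is smaller than the original bound, and it does not require
the power spectrum operators to be positive definite.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

In many applications of spherical random fields, notably in Cosmology, only one
realization of the field is available, and inference relies on observing it at higher
and higher frequencies. For real-valued isotropic Gaussian fields, the behavior of the
sample power spectrum in this regime is described in \cite{MP10} and
\cite[Chapter 8]{MP11}.

Caponera \cite{Cap} extended this theory to fields with values in a separable Hilbert
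space, where the power spectrum is a sequence of operators $\PS$. The main result of
that paper, \cite[Theorem 3]{Cap}, bounds the $d_2$-distance between the standardized
sample power spectrum operator and a Gaussian operator by an explicit function of
$\ell$ alone. Its proof places the estimator in an operator-valued Wiener chaos,
computes the fourth moment of its norm, and invokes a fourth moment bound of Bourguin
and Campese \cite{BC}. That bound rests in turn on Hilbert-valued Gamma calculus and
on Shih's solution of the Stein equation on abstract Wiener spaces \cite{Shih}.

The general theory has since been revisited. Bassetti, Bourguin, Campese and Peccati
\cite{BBCP} pointed out that $d_2$ measures Hessians in Hilbert--Schmidt norm, and
showed that it does not metrize weak convergence in infinite dimensions. Further
Malliavin--Stein bounds, in $d_2$ and in a stronger distance, are given in
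\cite{VZ} and \cite{DZ}, respectively.

A separate line of work concerns Wishart matrices, the finite-dimensional analogues of
sample power spectrum operators. Integration by parts for the Wishart law is known as
the Stein--Haff identity \cite{Haff} (see also \cite{BGORS}), and Stein kernels for
Wishart matrices are studied in \cite{Mik}. The work closest to ours is that of Gaunt
and Ouimet \cite{GO}. They solve a matrix Stein equation and compare the generators of
a Wishart process and an Ornstein--Uhlenbeck process, whose second-order parts differ
by a term linear in the centered matrix. Their bound is in Wasserstein distance, and
it depends on the dimension and on the inverse of the covariance.

In this paper, we prove Caponera's theorem directly, with no Stein equation, no Wiener
chaos or Malliavin calculus, and no moment of the estimator beyond the second. We use
Gaussian interpolation, a classical device going back to Slepian \cite{Sle}; see
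\cite[Chapter 6]{NP} for its combination with Malliavin calculus, and \cite{BBCP} for
its use in comparing two Gaussian laws in $d_2$. The linearity that appears in
\cite{Haff,GO} is also what drives our argument. The derivative along the interpolation
is a linear form in the estimation error, and the Cauchy--Schwarz inequality bounds
this form with no loss in the dimension.

Section \ref{sec:back} fixes the notation, and Section \ref{sec:field} identifies the
law of the harmonic coefficients. The theorem is stated and proved in Section
\ref{sec:clt}. The Appendix, which the proof does not use, contains an example showing
that the Hilbert--Schmidt norm in the definition of $d_2$ cannot be replaced by the
operator norm.

\section{Notation and background}\label{sec:back}

Throughout, $\Hh$ is a separable real Hilbert space, of finite or infinite dimension,
and $u\otimes v$ is the operator $f\mapsto\langle f,v\rangle_\Hh\,u$. The nuclear and
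Hilbert--Schmidt norms are $\|\cdot\|_1$ and $\|\cdot\|_2$, and $\Sd$ is the Hilbert
space of self-adjoint Hilbert--Schmidt operators on $\Hh$.

\paragraph{The $d_2$-distance}
We call $h:\Sd\to\mathbb{R}$ a \emph{test function} if it is twice Fr\'echet
differentiable and, at every point, $Dh$ has norm at most $1$ and $D^2h$ has
Hilbert--Schmidt norm at most $1$. For integrable $\Sd$-valued random variables,
$$
d_2(F,G)=\sup\big\{|\E h(F)-\E h(G)| : h \text{ a test function}\big\}.
$$
This is the definition of \cite[Sections 2.2.4 and 3]{BC}, which is the one adopted in
\cite{Cap}.

\paragraph{Coordinates}
Given an orthonormal basis $\{e_j\}$ of $\Hh$, put
$B_{jk}=\frac12(e_j\otimes e_k+e_k\otimes e_j)$ and
$$
A_{jk}=\langle Ae_k,e_j\rangle_\Hh,\qquad
h_{jk}=Dh[B_{jk}],\qquad
h_{jk,pq}=D^2h[B_{jk},B_{pq}].
$$
Sums over $j,k$ run over all ordered pairs. The operators $B_{jj}$ and
$\sqrt2\,B_{jk}$, $j<k$, form an orthonormal basis of $\Sd$. Hence
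$A=\sum_{j,k}A_{jk}B_{jk}$ and $\|A\|_2^2=\sum_{j,k}A_{jk}^2$ for $A\in\Sd$, and every
test function satisfies
\begin{equation}\label{eq:test}
\sum_{j,k}h_{jk}^2\le1,\qquad \sum_{j,k,p,q}h_{jk,pq}^2\le1 .
\end{equation}

\paragraph{Two classical formulas}
If $\xi\sim\mathcal{N}(0,\lambda)$ with $\lambda\ge0$, and
$g:\mathbb{R}\to\mathbb{R}$ is differentiable with a derivative of polynomial growth,
then integration by parts against the Gaussian density gives
\begin{equation}\label{eq:ibp}
\E[\xi g(\xi)]=\lambda\,\E[g'(\xi)].
\end{equation}
Let $\{Y_{\ell,m}\}_{m=-\ell}^{\ell}$ be the real orthonormal spherical harmonics of
degree $\ell$ on the unit sphere $\Sph$. The Funk--Hecke formula \cite[Chapter 2]{AH}
states that for every bounded Borel function $\kappa$ on $[-1,1]$ there is a number
$c_\ell(\kappa)$, independent of $m$ and $x$, such that
\begin{equation}\label{eq:FH}
\int_{\Sph}\kappa(\langle x,y\rangle)\,Y_{\ell,m}(y)\,dy=c_\ell(\kappa)\,Y_{\ell,m}(x).
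\end{equation}

\section{Isotropic Gaussian fields: harmonic coefficients and power spectrum}
\label{sec:field}

Our assumptions are those of \cite[Section 4]{Cap}.

\begin{condition}\label{cond}
The map $T:\Omega\times\Sph\to\Hh$ is jointly measurable, and the variables
$\langle T(x),f\rangle_\Hh$, $x\in\Sph$, $f\in\Hh$, are centered and jointly Gaussian.
Moreover, $\E\|T(x)\|_\Hh^2<\infty$, and the operators
$\mathscr{R}_{x,y}=\E[T(x)\otimes T(y)]$ satisfy
$\mathscr{R}_{\rho x,\rho y}=\mathscr{R}_{x,y}$ for all $x,y\in\Sph$ and
$\rho\in SO(3)$.
\end{condition}

Since $\E\|T(x)\|^2_\Hh$ does not depend on $x$, the harmonic coefficients
$$
a_{\ell,m}=\int_{\Sph}T(x)Y_{\ell,m}(x)\,dx
$$
are square integrable. The \emph{power spectrum operator} and its sample version are
$$
\PS=\int_{\Sph\times\Sph}\mathscr{R}_{x,y}\,Y_{\ell,0}(x)Y_{\ell,0}(y)\,dx\,dy,
\qquad
\hPS=\frac1{2\ell+1}\sum_{m=-\ell}^{\ell}a_{\ell,m}\otimes a_{\ell,m}.
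$$
By Fubini's theorem $\PS=\E[a_{\ell,0}\otimes a_{\ell,0}]$, so $\PS$ is self-adjoint,
nonnegative and nuclear. We write $\Cl=\|\PS\|_1$. The following fact is contained in
\cite{Cap}; we prove it to keep the paper self-contained.

\begin{proposition}\label{prop:coeff}
Under Condition \ref{cond}, for each $\ell\ge0$ the coefficients
$a_{\ell,-\ell},\dots,a_{\ell,\ell}$ are independent centered Gaussian variables with
covariance operator $\PS$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:coeff}]
The closed span $\mathcal{G}\subset L^2(\Omega)$ of the variables
$\langle T(x),f\rangle_\Hh$ consists of centered Gaussian variables. By Fubini's
theorem, $\langle a_{\ell,m},f\rangle_\Hh$ is orthogonal to $\mathcal{G}^\perp$, so it
belongs to $\mathcal{G}$. Thus the coefficients are centered and jointly Gaussian.

Fix $f,g\in\Hh$. Rotations act transitively on pairs $(x,y)$ with a given inner
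product, so
$\E[\langle T(x),f\rangle_\Hh\langle T(y),g\rangle_\Hh]=\kappa(\langle x,y\rangle)$
for some bounded Borel function $\kappa$. By \eqref{eq:FH},
$$
\E[\langle a_{\ell,m},f\rangle_\Hh\langle a_{\ell,m'},g\rangle_\Hh]
=c_\ell(\kappa)\,\delta_{mm'} .
$$
The coefficients are therefore uncorrelated, hence independent, and each has the
covariance of $a_{\ell,0}$.
\end{proof}

\section{High-frequency Gaussian approximation}\label{sec:clt}

From now on we fix $\ell\ge0$ with $\PS\ne0$, and write
$$
n=2\ell+1,\qquad \sigma^2=\|\PS\|_2^2+\Cl^2,\qquad
F_\ell=\frac{\sqrt n}{\sigma}\,(\hPS-\PS).
$$
Coordinates are taken in an orthonormal basis with $\PS e_j=\lambda_je_j$. By
Proposition \ref{prop:coeff}, the variables
$\xi_{mj}=\langle a_{\ell,m},e_j\rangle_\Hh\sim\mathcal{N}(0,\lambda_j)$ are
independent, and
\begin{equation}\label{eq:F}
(\hPS)_{jk}=\frac1n\sum_m\xi_{mj}\xi_{mk},\qquad
(F_\ell)_{jk}=\frac1{\sigma\sqrt n}\sum_m(\xi_{mj}\xi_{mk}-\lambda_j\delta_{jk}).
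\end{equation}
For each ordered pair $(j,k)$ take $\eta_{jk}\sim\mathcal{N}(0,\lambda_j\lambda_k)$,
independent of each other and of the field, and set
\begin{equation}\label{eq:Z}
Z_\ell=\frac{\sqrt2}{\sigma}\sum_{j,k}\eta_{jk}B_{jk}.
\end{equation}
Since $\E\sum_{j,k}\eta_{jk}^2=\Cl^2<\infty$, the series converges almost surely and
in mean square, and $Z_\ell$ is a centered Gaussian element of $\Sd$.

\begin{lemma}\label{lem:cov}
The variables $F_\ell$ and $Z_\ell$ have the same covariance operator, and
$\E\|F_\ell\|_2^2=1$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:cov}]
We have $(Z_\ell)_{jk}=(\eta_{jk}+\eta_{kj})/(\sigma\sqrt2)$. Together with
\eqref{eq:F} and the independence of the $\xi_{mj}$, this gives
\begin{equation}\label{eq:cov}
\E[(F_\ell)_{jk}(F_\ell)_{pq}]
=\frac{\lambda_j\lambda_k}{\sigma^2}(\delta_{jp}\delta_{kq}+\delta_{jq}\delta_{kp})
=\E[(Z_\ell)_{jk}(Z_\ell)_{pq}].
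\end{equation}
In particular,
$\E\|F_\ell\|_2^2=\sigma^{-2}\sum_{j,k}\lambda_j\lambda_k(1+\delta_{jk})=1$.
\end{proof}

\subsection{Quantitative functional CLT}

A centered Gaussian law is determined by its covariance, so $Z_\ell$ has the target
law of \cite[Theorem 3]{Cap}. We can now state the result.

\begin{theorem}\label{thm:main}
Under Condition \ref{cond}, for every integer $\ell\ge0$ with $\PS\ne0$,
\begin{equation}\label{eq:main}
d_2(F_\ell,Z_\ell)\le
\frac{1}{\sqrt{2\ell+1}}\,\frac{\|\PS\|_2}{\sqrt{\|\PS\|_2^2+\Cl^2}}
\le\frac1{\sqrt{2(2\ell+1)}} .
\end{equation}
In particular,
\begin{equation}\label{eq:cap}
d_2(F_\ell,Z_\ell)\le\frac{1+\sqrt3}{2\sqrt3}
\sqrt{\Big(\frac{12}{2\ell+1}+3\Big)\frac{12}{2\ell+1}} .
\end{equation}
\end{theorem}

\begin{remark}
Inequality \eqref{eq:cap} is \cite[Theorem 3]{Cap}, where $\PS$ is assumed positive
definite. The sphere enters only through Proposition \ref{prop:coeff}. The same proof
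therefore applies to the sample covariance operator of any number $n$ of independent,
identically distributed, centered Gaussian elements of $\Hh$.
\end{remark}

Fix a test function $h$ and an angle $\theta\in[0,\pi/2]$, and put
$$
U_\theta=F_\ell\sin\theta+Z_\ell\cos\theta,\qquad
\Lambda_\theta(A)=\sum_{j,k,q}\lambda_j\,A_{kq}\,h_{jk,jq}(U_\theta),\quad A\in\Sd .
$$
The Cauchy--Schwarz inequality over the triples $(j,k,q)$, together with
\eqref{eq:test}, gives
\begin{equation}\label{eq:CS}
\sum_{j,k,q}\big|\lambda_jA_{kq}h_{jk,jq}(U_\theta)\big|
\le\Big(\sum_{j,k,q}\lambda_j^2A_{kq}^2\Big)^{1/2}=\|\PS\|_2\|A\|_2 .
\end{equation}
The next lemma says that integrating by parts in $F_\ell$ and in $Z_\ell$ produces
this same linear form, evaluated at $\hPS$ in the first case and at $\PS$ in the
second.

\begin{lemma}\label{lem:ibp}
With the notation above,
$$
\E\,Dh(U_\theta)[F_\ell]=\frac{2\sin\theta}{\sigma^2}\,\E\Lambda_\theta(\hPS),
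\qquad
\E\,Dh(U_\theta)[Z_\ell]=\frac{2\cos\theta}{\sigma^2}\,\E\Lambda_\theta(\PS).
$$
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:ibp}]
All derivatives of $h$ are evaluated at $U_\theta$. As a function of a single
$\xi_{mj}$ or $\eta_{jk}$, the operator $U_\theta$ is a polynomial of degree at most
two, with
$$
\frac{\partial U_\theta}{\partial\xi_{mj}}
=\frac{2\sin\theta}{\sigma\sqrt n}\sum_q\xi_{mq}B_{jq},\qquad
\frac{\partial U_\theta}{\partial\eta_{jk}}
=\frac{\sqrt2\cos\theta}{\sigma}\,B_{jk}.
$$
Since $Dh$ and $D^2h$ are bounded, we may apply \eqref{eq:ibp} in any one of these
variables, conditionally on all the others.

Taking $\xi=\xi_{mj}$ and $g=\xi_{mk}h_{jk}$, we get
$$
\E\big[(\xi_{mj}\xi_{mk}-\lambda_j\delta_{jk})\,h_{jk}\big]
=\frac{2\sin\theta}{\sigma\sqrt n}\,
\E\sum_q\lambda_j\,\xi_{mk}\xi_{mq}\,h_{jk,jq}.
$$
Sum over $m$ and divide by $\sigma\sqrt n$. By \eqref{eq:F},
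\begin{equation}\label{eq:one}
\E\big[(F_\ell)_{jk}\,h_{jk}\big]
=\frac{2\sin\theta}{\sigma^2}\,\E\sum_q\lambda_j(\hPS)_{kq}\,h_{jk,jq}.
\end{equation}
Taking instead $\xi=\eta_{jk}$ and $g=h_{jk}$, and using
$(\PS)_{kq}=\lambda_k\delta_{kq}$, we get
\begin{equation}\label{eq:two}
\frac{\sqrt2}{\sigma}\,\E[\eta_{jk}h_{jk}]
=\frac{2\cos\theta}{\sigma^2}\,\lambda_j\lambda_k\,\E h_{jk,jk}
=\frac{2\cos\theta}{\sigma^2}\,\E\sum_q\lambda_j(\PS)_{kq}\,h_{jk,jq}.
\end{equation}
Summing \eqref{eq:one} and \eqref{eq:two} over $j,k$ gives the two identities.
The sums commute with the expectations: on the left they are dominated, up to a
constant, by $\|F_\ell\|_2$ and $(\sum_{j,k}\eta_{jk}^2)^{1/2}$, thanks to
\eqref{eq:test}, and on the right we have \eqref{eq:CS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\varphi(\theta)=\E h(U_\theta)$, so that $\varphi(0)=\E h(Z_\ell)$ and
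$\varphi(\pi/2)=\E h(F_\ell)$. Since $Dh$ is bounded and continuous, $\varphi$ is
continuously differentiable. By Lemma \ref{lem:ibp},
$$
\varphi'(\theta)=\E\,Dh(U_\theta)[F_\ell\cos\theta-Z_\ell\sin\theta]
=\frac{\sin2\theta}{\sigma^2}\,\E\Lambda_\theta(\hPS-\PS)
=\frac{\sin2\theta}{\sigma\sqrt n}\,\E\Lambda_\theta(F_\ell).
$$
By \eqref{eq:CS} and Lemma \ref{lem:cov},
$|\E\Lambda_\theta(F_\ell)|\le\|\PS\|_2\,\E\|F_\ell\|_2\le\|\PS\|_2$. Therefore
$$
|\E h(F_\ell)-\E h(Z_\ell)|
\le\frac{\|\PS\|_2}{\sigma\sqrt n}\int_0^{\pi/2}\sin2\theta\,d\theta
=\frac{\|\PS\|_2}{\sigma\sqrt n},
$$
which is the first inequality in \eqref{eq:main}. The second follows from
$\|\PS\|_2\le\Cl$. Finally, the right-hand side of \eqref{eq:cap} is at least
$(3+\sqrt3)/\sqrt n$, so \eqref{eq:main} implies \eqref{eq:cap}.
\end{proof}

\section*{Appendix}
\addcontentsline{toc}{section}{Appendix}

The Hilbert--Schmidt bound on $D^2h$ was used in \eqref{eq:CS}. Here we show that the
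theorem fails if this bound is replaced by a bound on the operator norm
$\|D^2h\|_\infty$. The laws of $F_\ell$ and $Z_\ell$ do not change when $\PS$ is
multiplied by a positive constant. After a rescaling that decays fast enough in
$\ell$, the operators below are the power spectrum of a field
$\sum_{\ell,m}a_{\ell,m}Y_{\ell,m}$ satisfying Condition \ref{cond}.

\begin{proposition}\label{prop:example}
Let $\dim\Hh=\infty$, $n=2\ell+1$ and $d=10n$. For all large $\ell$ there are a
positive definite $\PS$, arbitrarily close in nuclear norm to an orthogonal projection
of rank $d$, and a smooth $h:\Sd\to\mathbb{R}$ such that, at every point,
$\|Dh\|\le1$, $\|D^2h\|_\infty\le1$ and $\|D^2h\|_2\le d$, while
$$
\E h(Z_\ell)-\E h(F_\ell)>\frac1{10}.
$$
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:example}]
Suppose first that $\PS=P$ is an orthogonal projection of rank $d$, so that
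$\sigma^2=d(d+1)$. Both $F_\ell$ and $Z_\ell$ lie in $V=\{A\in\Sd:A=PAP\}$, a space of
dimension $N=d(d+1)/2$. For $A\in V$ let $A_-$ be the negative part of $A$, and put
$$
g(A)=\sqrt{1+\|A_-\|_2^2}.
$$
The number $\|A_-\|_2$ is the distance from $A$ to the closed convex cone of
nonnegative operators in $V$. By the standard properties of projections onto convex
sets, $A\mapsto-A_-$ is $1$-Lipschitz and is the gradient of $\frac12\|A_-\|_2^2$.
The map $v\mapsto v/\sqrt{1+\|v\|_2^2}$ is $1$-Lipschitz and bounded by $1$, so the
same is true of $\nabla g$.

Since $\hPS$ is nonnegative,
$\|(F_\ell)_-\|_2^2\le n\|P\|_2^2/\sigma^2=n/(d+1)<1/10$, and hence
$g(F_\ell)<1.05$. On the other hand, concavity of the square root gives
$g(A)+g(-A)\ge1+\sqrt{1+\|A\|_2^2}$. The law of $Z_\ell$ is symmetric and, by
\eqref{eq:cov}, $N\|Z_\ell\|_2^2$ is chi-squared with $N$ degrees of freedom. Thus
$$
\liminf_{\ell\to\infty}\E g(Z_\ell)\ge\frac{1+\sqrt2}{2}>1.2 .
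$$
Let $\tilde g$ be the convolution of $g$ with a smooth probability density supported
in the ball of radius $1/100$ in $V$, and set $h(A)=\tilde g(PAP)$. Then $h$ is smooth,
$\|Dh\|\le1$ and $\|D^2h\|_\infty\le1$. Since $D^2h$ has rank at most $N\le d^2$, also
$\|D^2h\|_2\le d$. As $|\tilde g-g|\le1/100$, we have
$\E h(Z_\ell)-\E h(F_\ell)>0.13$ for large $\ell$.

Finally, replace $P$ by $P+\varepsilon Q$, where $Q$ is nuclear, vanishes on the range
of $P$ and is positive definite on its kernel. In law, this multiplies $PF_\ell P$ and
$PZ_\ell P$ by a constant that tends to $1$ as $\varepsilon\to0$. Since $h$ is
Lipschitz, the difference stays above $1/10$ for small $\varepsilon$.
\end{proof}

\begin{remark}
In this example $h/d$ is a test function. Combined with \eqref{eq:main}, this gives
$$
\frac1{100\,n}\le d_2(F_\ell,Z_\ell)\le\frac1{3n},
$$
so the first bound in \eqref{eq:main} has the correct order here. The proof in the
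arXiv version of \cite{Cap} also displays an intermediate bound that depends on the
spectrum. That bound is $O(n^{-3/2})$ in this example, so it cannot hold in general.
Its derivation treats the squared coordinates of $a_{\ell,m}\otimes a_{\ell,m}-\PS$
as uncorrelated, which they are not. By Theorem \ref{thm:main}, the statement of
\cite[Theorem 3]{Cap} is unaffected.
\end{remark}

\end{document}
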